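\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\cN{{\cal N}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}

\title{Discrete resolutions of unity for $q$-deformed and nonlinear coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $q$-deformed coherent states of Quesne are known to resolve unity through an
integral over the complex plane. We show that for every $0<q<1$ this integral can be
replaced, without any error, by a sum over a discrete set of labels with explicit
positive weights. The sum contains at most $[\frac32+o(1)]S^2$ states of mean photon
number not exceeding $S$. We prove that every resolution of unity contains at least
$[\frac12-o(1)]S^2$ of them, so that this order of growth is optimal. Finally, we
settle the existence question for all nonlinear coherent states: a discrete resolution
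of unity exists if and only if the associated Stieltjes moment problem is
indeterminate, and its labels can then be chosen with zero density in the plane.
\end{abstract}

\section{Introduction}

Much of the usefulness of coherent states (CS) comes from their resolution of unity,
which Klauder placed among their defining properties~\cite{klauder}. For the
conventional CS of the harmonic oscillator, it is an integral over the whole complex
plane. Far fewer states are needed to span the Hilbert space, since a lattice of labels
is already complete~\cite{perelomov}. More generally, any bounded continuous frame can
be sampled to give a discrete frame~\cite{freeman}. Such results do not provide a sum
of projectors equal to the identity, and expanding a vector then requires a dual
family.

A large class of generalizations is formed by the nonlinear CS~\cite{matos}
\begin{equation}
 |z\rangle=\cN^{-1/2}(|z|^2)\sum_{n=0}^\infty\frac{z^n}{\sqrt{\rho_n}}\,|n\rangle,
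 \qquad \cN(x)=\sum_{n=0}^\infty\frac{x^n}{\rho_n},  \label{eq:NCS}
\end{equation}
where $\rho_0=1$ and $\rho_n>0$. It includes the maths-type~\cite{arik},
physics-type~\cite{biedenharn} and two-parameter~\cite{chakrabarti} $q$-deformed CS.
Their resolution of unity is usually obtained by integrating over the phase of $z$ and
solving the Stieltjes moment problem for $\rho_n$.

Quesne~\cite{quesne} introduced a $q$-deformed family for which this procedure gives an
ordinary integral with an explicit positive weight, and noted that the weight need not
be unique. With Penson and Tkachuk~\cite{qpt}, she obtained the corresponding result
for the maths-type CS of parameter larger than one, which are the same states up to a
rescaling of $z$. Weights for other deformations may be found
in~\cite{irac,penson,gazeau}. The moment problem of~\cite{quesne} is that of the
$q$-Laguerre polynomials, many solutions of which are known, including discrete
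ones~\cite{moak,christiansen}. The latter give measures carried by circles. The
uniqueness and rotation invariance of the planar measure were examined by
Kr\'olak~\cite{krolak} and, in a general setting, by Berg and Thill~\cite{bergthill}.
On the other hand, the Bargmann space of these states is, up to a dilation and an
equivalent norm, one of the small Fock spaces in which Riesz bases of CS have been
constructed~\cite{borichev} and characterized~\cite{baranov}. Thus the exact formulae
known to us involve a continuum of states, while the known discrete families do not
resolve unity.

Our aim is to obtain both properties at once. We call a resolution of unity
\emph{discrete} if it is a countable sum of CS projectors with positive weights, and we
denote by $Z(R)$ the number of its labels in the disc $|z|\le R$. We shall prove the
following.
\begin{itemize}
\item[(A)] For every $0<q<1$, the states of~\cite{quesne} have a discrete resolution of
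unity with explicit labels and weights, for which
$Z(R)\le[6+o(1)](\ln R/\ln q)^2$.
\item[(B)] Every resolution of unity by these states has
$Z(R)\ge[2-o(1)](\ln R/\ln q)^2$.
\item[(C)] The states (\ref{eq:NCS}) have a discrete resolution of unity if and only if
$\rho_n$ is an indeterminate Stieltjes moment sequence. One can then achieve
$Z(R)=o(R^2)$.
\end{itemize}
The `only if' part of (C) is essentially contained in~\cite{bergthill}. The other
statements are, to our knowledge, new.

The explicit formula is established in section~\ref{sec:discrete}. Its states are
counted in section~\ref{sec:number}, where (B) is also proved. Section~\ref{sec:general}
deals with (C), and section~\ref{sec:conclusion} concludes.

\section{\boldmath Discrete resolution of unity for the $q$-deformed coherent states}
\label{sec:discrete}

Let $0<q<1$ and $(y;q)_n=\prod_{j=0}^{n-1}(1-yq^j)$. The states $|z\rangle_q$
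of~\cite{quesne} are given by (\ref{eq:NCS}) with
\begin{equation}
 \rho_n=[n]_q!=\frac{q^{-n(n+1)/2}(q;q)_n}{(1-q)^n},\qquad
 \cN_q(x)=\bigl(-(1-q)qx;q\bigr)_\infty .  \label{eq:rho}
\end{equation}
We fix an integer $D\ge1$ so large that
\begin{equation}
 \delta\equiv\frac{4(D+1)\,q^{D+1}}{(1-q)^3}\,
 \frac{(-q;q)_\infty^2}{(q;q)_\infty^2}<1 .  \label{eq:delta}
\end{equation}
Throughout the paper, the index $M$ runs over $0,1,2,4,8,\ldots$. For an integer
$k\ge-D$, let $L_k$ be the smallest of the numbers $1,2,4,\ldots$ that exceeds $k+D$.
Our labels are the vertices of concentric regular polygons,
\begin{equation}
 z_{k,\omega}=\omega\sqrt{x_k},\qquad x_k=\frac{q^{-k}}{1-q},\qquad \omega^{2L_k}=1 .
 \label{eq:labels}
\end{equation}
To define the weights, we set $\beta_M(k)=0$ for $M-D\le k<M$, while for $u=k-M\ge0$,
\begin{equation}
 \beta_M(k)=\frac{(-1)^{u+1}q^{u(u+1)/2}}{(q;q)_u}\sum_{a=u+D+1}^\infty
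 \frac{q^{(M+1)a}\,(-q^{-k};q)_a}{(1-q^a)\,(q;q)_{a-u-1}} .  \label{eq:beta}
\end{equation}
Let $\chi_0(\omega)=1$ if $\omega^2=1$ and, for $M\ge1$, let
$\chi_M(\omega)=\omega^{2M}$ if $\omega^{4M}=1$. These functions are zero otherwise. We
finally put
\begin{equation}
 \eta_k(\omega)=L_k\Bigl[-\beta_0(k)\chi_0(\omega)
 +\sum_{1\le M<L_k}\frac{\beta_M(k)\chi_M(\omega)}{2M}\Bigr].  \label{eq:eta}
\end{equation}

We are going to show that $|\eta_k(\omega)|\le\delta$ and that, in the sense of strong
convergence,
\begin{equation}
 \sum_{k=-D}^\infty\ \sum_{\omega^{2L_k}=1}
 \frac{1+\eta_k(\omega)}{2L_k\,(1+q^k)}\;
 |z_{k,\omega}\rangle_q\,{}_q\langle z_{k,\omega}|=I .  \label{eq:main}
\end{equation}
The first three subsections apply to any family (\ref{eq:NCS}) and will be used again
in section~\ref{sec:general}.

\subsection{Moment conditions}

Let $\nu$ be a positive measure on the set of labels and $d\mu=d\nu/\cN(|z|^2)$. On
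taking matrix elements, the relation $\int|z\rangle\langle z|\,d\nu=I$ gives
\begin{equation}
 \int z^m z^{*n}\,d\mu=\rho_n\,\delta_{m,n},\qquad m,n=0,1,2,\ldots. \label{eq:moments}
\end{equation}
Conversely, (\ref{eq:moments}) means that the map $\psi\mapsto\langle z|\psi\rangle$
into $L^2(\nu)$ is isometric on finite superpositions of number states. By Fatou's
lemma it is bounded on the whole Fock space, and hence isometric there. If $\nu$ is
discrete, the partial sums are increasing and bounded by $I$, so that they converge
strongly. It is therefore enough to solve (\ref{eq:moments}).

\subsection{Superposition of regular polygons}
\label{subsec:polygons}

Suppose that masses $w_k>0$ at distinct points $x_k>0$, together with a mass
$w_*\ge0$ at the origin, have the moments $\rho_n$. Suppose also that for every $M$ we
have real numbers $B_M(k)=w_k\beta_M(k)$ with two properties:
\begin{itemize}
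\item[(i)] for every integer $n\ge M$, the series $\sum_kB_M(k)x_k^n$ converges
absolutely to zero;
\item[(ii)] for every $k$ there is an $L_k\in\{1,2,4,\ldots\}$ such that $B_M(k)=w_k$
for all $M\ge L_k$.
\end{itemize}
For $M\ge1$, let $U_M$ be the uniform probability measure on the $2M$th roots of
unity. We form the finite sum
\begin{equation}
 \alpha_k=[B_1(k)-B_0(k)]\,U_1+\sum_{M\ge2}[B_M(k)-B_{M/2}(k)]\,U_M .  \label{eq:alpha}
\end{equation}
Telescoping sums of this type are familiar from Smolyak's cubature
rules~\cite{smolyak}. Let $\mu$ give the mass $\alpha_k(\{\omega\})$ to the point
$\omega\sqrt{x_k}$ and the mass $w_*$ to the origin. We claim that \emph{if all the
$\alpha_k$ are non-negative, then $\mu$ satisfies (\ref{eq:moments})}.

The total mass of $\alpha_k$ is $w_k-B_0(k)$. Property (i) for $M=0$ thus yields
(\ref{eq:moments}) for $m=n$, and with it the absolute convergence of all the
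integrals. Next let $d=m-n\ne0$. The integral of $\omega^d$ against $U_M$ is one if
$2M$ divides $d$, and zero otherwise. This disposes of odd $d$. For even $d$, let $M$
be the largest power of two such that $2M$ divides $d$. Then
$\int\omega^d\,d\alpha_k=B_M(k)-B_0(k)$, so that
\begin{equation}
 \int z^mz^{*n}\,d\mu=\sum_k[B_M(k)-B_0(k)]\,x_k^{(m+n)/2}.
\end{equation}
The exponent is an integer and $(m+n)/2\ge|d|/2\ge M$. The sum therefore vanishes by
(i), which proves the claim.

To test positivity, we rearrange (\ref{eq:alpha}) as
\begin{equation}
 \alpha_k=w_kU_{L_k}-B_0(k)U_1+\sum_{1\le M<L_k}B_M(k)\,(U_M-U_{2M}).
\end{equation}
The measures $U_1$ and $U_M-U_{2M}$ give to a point $\omega$ the masses
$\chi_0(\omega)/2$ and $\chi_M(\omega)/(4M)$, respectively. Hence $\alpha_k$ is carried
by the $2L_k$th roots of unity, where
\begin{equation}
 \alpha_k(\{\omega\})=\frac{w_k}{2L_k}\,[1+\eta_k(\omega)]  \label{eq:mass}
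\end{equation}
with $\eta_k$ given by (\ref{eq:eta}).

\subsection{Radial corrections}
\label{subsec:lagrange}

Sequences with property (i) can be produced by interpolation. Consider nodes
$x_K<x_{K+1}<\cdots$ with $\sum_k1/x_k<\infty$, and for $0\le y<x_K$ define
\begin{equation}
 \ell_k(y)=\prod_{i\ge K,\ i\ne k}\frac{1-y/x_i}{1-x_k/x_i},\qquad k\ge K .
 \label{eq:ell}
\end{equation}
Whenever the series converges absolutely, we have
\begin{equation}
 y^n=\sum_{k\ge K}\ell_k(y)\,x_k^n,\qquad n=0,1,2,\ldots. \label{eq:lagrange}
\end{equation}
Indeed, Lagrange's formula gives this identity when the sum and the products are both
cut off at an index $K'\ge K+n$. The omitted factors of (\ref{eq:ell}) have $i>k$ and
are larger than one. We may thus let $K'\to\infty$ by dominated convergence.

Now choose a set $A$ of indices smaller than $K$. We put $B_M(l)=w_l$ for $l\in A$,
\begin{equation}
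 B_M(k)=-\sum_{l\in A}w_l\Bigl(\frac{x_l}{x_k}\Bigr)^M\ell_k(x_l)\qquad
 {\rm for\ }k\ge K,  \label{eq:B}
\end{equation}
and $B_M=0$ for the remaining indices. Assume that the sum of the absolute values of
the terms in (\ref{eq:B}) is at most a constant times $w_k$. All series then converge
absolutely, and (\ref{eq:lagrange}), applied to $x_l^{n-M}$, gives (i).

\subsection{Explicit weights}

We return to the states $|z\rangle_q$ and take $x_k$ as in (\ref{eq:labels}) for all
$k\in\mathbb Z$, with $w_*=0$ and
\begin{equation}
 w_k=q^{-k}g_k,\qquad g_k=\frac1{(-q^{-k};q)_\infty}.
\end{equation}
This is a known solution of the radial problem~\cite{moak}, and it is easily verified.
Since $g_{k-1}=(1+q^{-k})g_k$, we have $w_k=g_{k-1}-g_k$. Hence $\sum_kw_k=1$ and
\begin{equation}
 \sum_kw_kq^{-kn}=(q^{-n}-1)\sum_kw_kq^{-k(n-1)},\qquad n\ge1,
\end{equation}
which gives $\sum_kw_kx_k^n=[n]_q!$. We also note that
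\begin{equation}
 w_k\,\cN_q(x_k)=\frac1{1+q^k}.  \label{eq:wN}
\end{equation}

For each $M$, we use (\ref{eq:B}) with $K=M$ and $A=\{l:l<M-D\}$. For $k\ge-D$,
property (ii) holds with the $L_k$ of (\ref{eq:labels}). For $k<-D$, all the $B_M(k)$
are equal to $w_k$, so that $\alpha_k=0$. With $u=k-M\ge0$ and $a=k-l>u+D$, we find
\begin{align}
 \frac{w_l}{w_k}\Bigl(\frac{x_l}{x_k}\Bigr)^M&=\prod_{i=l+1}^kq^{M+1}(1+q^{-i})
 =q^{(M+1)a}(-q^{-k};q)_a,  \label{eq:ratio}\\
 \ell_k(x_l)&=\frac{(-1)^uq^{u(u+1)/2}}{(q;q)_u\,(q;q)_\infty}\,
 \frac{(q^{a-u};q)_\infty}{1-q^a}.  \label{eq:ellq}
\end{align}
Substitution in (\ref{eq:B}) leads to (\ref{eq:beta}).

\subsection{Positivity}

The last fraction in (\ref{eq:ellq}) is a product of factors lying between zero and
one, whence
\begin{equation}
 |\ell_k(x_l)|\le\frac{q^{u(u+1)/2}}{(q;q)_\infty^2}.
\end{equation}
The $i$th factor in (\ref{eq:ratio}) can be written as
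$q^{M+1-\max(i,0)}(1+q^{|i|})$. The exponent $M+1-\max(i,0)$ is at least one for each
of the $M-l$ indices $i\le M$. Its sum over $M<i\le k$ is $-u(u-1)/2$. Moreover,
$\prod_{i\in\mathbb Z}(1+q^{|i|})=2(-q;q)_\infty^2$. The expression (\ref{eq:ratio}) is
therefore at most $2(-q;q)_\infty^2\,q^{M-l-u(u-1)/2}$. On summing over $M-l\ge D+1$,
we obtain
\begin{equation}
 |\beta_M(k)|\le\sum_{l\in A}\frac{w_l}{w_k}\Bigl(\frac{x_l}{x_k}\Bigr)^M|\ell_k(x_l)|
 \le\epsilon\,q^u,\qquad
 \epsilon=\frac{2q^{D+1}}{1-q}\,\frac{(-q;q)_\infty^2}{(q;q)_\infty^2}. \label{eq:eps}
\end{equation}
In particular, the assumption made in section~\ref{subsec:lagrange} is fulfilled.

Only the indices $M\le k$ contribute to (\ref{eq:eta}). Thus $\eta_k=0$ for
$-D\le k<0$. For $k\ge0$, we have $L_k\le2(k+D)$. The coefficient of $\beta_0(k)$ is
then at most $2(u+D)$ in absolute value, and that of $\beta_M(k)$, $M\ge1$, is at most
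$(M+u+D)/M\le1+u+D$. Both bounds are smaller than $2(D+1)(u+1)$. As different values
of $M$ give different values of $u$,
\begin{equation}
 |\eta_k(\omega)|\le2(D+1)\,\epsilon\sum_{u=0}^\infty(u+1)q^u=\delta<1 .
\end{equation}

The masses (\ref{eq:mass}) are therefore positive for $k\ge-D$, and $\mu$ solves
(\ref{eq:moments}). On multiplying them by $\cN_q(x_k)$ and using (\ref{eq:wN}), we
arrive at (\ref{eq:main}).

\section{Number of coherent states in a resolution of unity}
\label{sec:number}

We now determine how economical formula (\ref{eq:main}) is. The natural radial scale
is set by the mean photon number. From (\ref{eq:rho}), its value at $|z|=R$ is
\begin{equation}
 \langle N\rangle_q=\sum_{j=1}^\infty\frac{(1-q)q^jR^2}{1+(1-q)q^jR^2}
 =\frac{2\ln R}{\ln q^{-1}}+O(1),\qquad R\to\infty .  \label{eq:mean}
\end{equation}

\subsection{Upper bound}

Let $S\ge0$ be an integer, $V=S+D+1$, and $P$ the largest power of two not exceeding
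$V$. The number of labels (\ref{eq:labels}) with $|z|^2\le x_S$ is
\begin{equation}
 \sum_{k=-D}^S2L_k=\frac{4P^2+2}3+4P(V-P)\le\frac32V^2+\frac23 ,
\end{equation}
where we have maximized over $P$. Since $S=2\ln R/\ln q^{-1}+O(1)$ for
$x_S\le R^2<x_{S+1}$, this completes the proof of (A).

\subsection{Lower bound}

Let $\mu$ be any positive solution of (\ref{eq:moments}) for the sequence
(\ref{eq:rho}), discrete or not. We shall show that every polynomial $f(z,z^*)$ of
total degree at most $S$ satisfies
\begin{equation}
 \int|z|^2|f|^2\,d\mu\le R_S^2\int|f|^2\,d\mu,\qquad R_S^2=\frac{q^{-S-1}}{(1-q)^2}.
 \label{eq:rayleigh}
\end{equation}

Both integrals depend only on the moments. We may therefore compute them with the
rotation-invariant measure of~\cite{quesne}, whose image under $z\mapsto x=|z|^2$ will
be denoted by $\sigma$. Write
$f=\sum_de^{{\rm i}d\theta}x^{|d|/2}p_d(x)$, where $\theta=\arg z$ and
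$2\deg p_d+|d|\le S$. Terms with different $d$ are orthogonal in both integrals, so we
may keep only one of them. Set $\gamma=|d|$ and $n=\deg p_d+1$. The $n$-point Gauss
quadrature for $x^\gamma d\sigma$ is exact for $|p_d|^2$ and $x|p_d|^2$. The ratio of
the two integrals is thus at most the largest zero of the $n$th orthogonal polynomial
of that measure. In the variable $t=(1-q)x$, this is the $q$-Laguerre
polynomial~\cite{moak}
\begin{equation}
 \sum_{j=0}^n\frac{(q^{-n};q)_j\,q^{j(j-1)/2}}{(q;q)_j\,(q^{\gamma+1};q)_j}\,
 (q^{n+\gamma+1}t)^j .  \label{eq:laguerre}
\end{equation}
Indeed, by (\ref{eq:rho}) its integral against $t^{\gamma+i}d\sigma$ is proportional to
\begin{equation}
 \sum_{j=0}^n\frac{(q^{-n};q)_j}{(q;q)_j}\,q^{(n-i)j}\,(q^{\gamma+j+1};q)_i .
\end{equation}
This vanishes for $0\le i<n$, because the last factor is a polynomial of degree $i$ in
$q^j$ and $\sum_j(q^{-n};q)_j\tau^j/(q;q)_j=(q^{-n}\tau;q)_n$ is zero for
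$\tau=q,\ldots,q^n$. The zeros of (\ref{eq:laguerre}) are positive. From its two leading
coefficients, their sum is
\begin{equation}
 \frac{(1-q^n)(1-q^{n+\gamma})}{1-q}\,q^{1-2n-\gamma}\le\frac{q^{-S-1}}{1-q},
\end{equation}
and (\ref{eq:rayleigh}) follows.

We now use a dimension count that is classical in cubature theory~\cite{stroud}.
Suppose that the support of $\mu$ has fewer than $(S+1)(S+2)/2$ points in the disc
$|z|\le R_S$. Then some $f\ne0$ of degree at most $S$ vanishes at all of them. The
integral $\int|f|^2d\mu$ is positive, as it equals the one computed with the weight
of~\cite{quesne}. Hence $\int(|z|^2-R_S^2)|f|^2d\mu>0$, which contradicts
(\ref{eq:rayleigh}). We conclude that
\begin{equation}
 Z(R_S)\ge\tfrac12(S+1)(S+2),\qquad S=0,1,2,\ldots, \label{eq:lower}
\end{equation}
and this proves (B).

Taking for $f$ a product of real linear forms, we also see that the labels in
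$|z|\le R_S$ cannot lie on fewer than $S+1$ lines through the origin. Formula
(\ref{eq:main}) uses exactly $S+D+1$ lines in $|z|^2\le x_S$ whenever that number is a
power of two. At those radii, the number of phases is optimal up to an additive
constant.

\subsection{Physical interpretation}

The states $|z\rangle_q$ are eigenvectors, with eigenvalue $z$, of the deformed
annihilation operator $b$ of~\cite{quesne}. Let $c_z$ denote the weight of the label
$z$ in (\ref{eq:main}). That formula describes a quantum measurement with discrete
outcomes $z$, which occur in the state $\psi$ with probabilities
$p_\psi(z)=c_z|{}_q\langle z|\psi\rangle|^2$. For finite superpositions of number
states, it gives
\begin{equation}
 \langle\psi|b^m(b^\dagger)^n|\psi\rangle=\sum_zp_\psi(z)\,z^mz^{*n}.
\end{equation}
This measurement is a counterpart of heterodyne detection that reproduces all
antinormally ordered moments exactly.

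In view of (\ref{eq:mean}), the smallest possible number of outcomes with
$\langle N\rangle_q\le S$ lies asymptotically between $S^2/2$ and $3S^2/2$, whatever
the value of $q$. The Riesz bases of~\cite{borichev,baranov} contain only $S+O(1)$ such
states. The cost of an exact resolution of unity is therefore quadratic.

\section{Extension to nonlinear coherent states}
\label{sec:general}

Let us now consider an arbitrary family (\ref{eq:NCS}). If $\mu$ solves
(\ref{eq:moments}), its image $\sigma$ under $z\mapsto|z|^2$ has the moments $\rho_n$.
So $\rho_n$ must be a Stieltjes moment sequence. It is called determinate if only one
positive measure on $[0,\infty)$ has these moments, and indeterminate otherwise. We
shall use the fact that this happens according as the Hamburger problem on the real
line with moments
\begin{equation}
 s_{2n}=\rho_n,\qquad s_{2n+1}=0  \label{eq:hamburger}
\end{equation}
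is determinate or indeterminate~\cite{chihara,simon}.

\subsection{Determinate case}

By a theorem of M.~Riesz~\cite{akhiezer}, polynomials are dense in the $L^2$ space of
the solution of a determinate Hamburger problem. On taking even parts, we see that they
are dense in $L^2(\sigma)$. For $r>0$, choose polynomials $p_j$ converging in that
space to the indicator function of the point $r^2$. Equation (\ref{eq:moments}) gives
$\int z^dp_j(|z|^2)\,d\mu=0$ for $d\ge1$. Since $z^d\in L^2(\mu)$, the Schwarz
inequality allows us to pass to the limit, with the result
\begin{equation}
 \int_{|z|=r}z^d\,d\mu=0,\qquad d=1,2,\ldots.
\end{equation}
The restriction of $\mu$ to each circle is thus uniform (cf.~\cite{bergthill}), and
$\mu$ has no atom away from the origin. As $\rho_1>0$, it cannot be discrete.

\subsection{Indeterminate case}

We need the following facts from the Nevanlinna theory of the indeterminate problem
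(\ref{eq:hamburger})~\cite{akhiezer,simon}. Two entries $\cB$ and $\cD$ of the
Nevanlinna matrix are real entire functions of minimal exponential type, with
$\cB(0)=-1$, $\cD(0)=0$ and $\cD'(0)>0$. Each has infinitely many zeros, all real and
simple, and they have none in common. As the odd moments vanish, $\cB$ is even and
$\cD$ is odd. The zeros of $\cB$ carry one solution of the moment problem and those of
$\cD$ another. In both cases, the mass at a zero $v$ is $1/|(\cB\cD)'(v)|$.

Write $\cB(v)\cD(v)=-\cD'(0)\,v\,F(v^2)$. The entire function $F$ has order at most
$1/2$, so that Hadamard's theorem gives
\begin{equation}
 F(x)=\prod_{k=1}^\infty\Bigl(1-\frac x{x_k}\Bigr),\qquad 0<x_1<x_2<\cdots.
\end{equation}
We average the two solutions and take the image under $v\mapsto v^2$. This yields a
solution of the Stieltjes problem with masses
\begin{equation}
 w_*=\kappa,\qquad w_k=\frac\kappa{x_k|F'(x_k)|},\qquad \kappa=\frac1{2\cD'(0)}
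 \label{eq:wgen}
\end{equation}
at $0$ and $x_k$. Since $\rho_n\ge w_kx_k^n$ for all $k$, the states (\ref{eq:NCS}) are
normalizable for every $z$. The function
\begin{equation}
 \phi(X)=\log_2F(-X)=\sum_k\log_2(1+X/x_k)
\end{equation}
is increasing, concave and unbounded on $[0,\infty)$, with $\phi(0)=0$. It is at least
equal to the number of $x_k\le X$. The minimal type of $\cB\cD$ implies that
$\phi(X)=o(\sqrt X)$.

Choose a power of two $M_0\ge2$ such that
\begin{equation}
 \sum_{M\ge M_0}2^{1-M/2}<\kappa,  \label{eq:M0}
\end{equation}
and set $B_M=0$ for $M<M_0$. For $M\ge M_0$, define $Y_M$ by $\phi(2Y_M)=M/2$. We use
(\ref{eq:B}) with $A=\{l:x_l\le Y_M\}$, the nodes being the $x_k>2Y_M$. Property (ii)
then holds if $L_k$ is the smallest $M\ge M_0$ for which $x_k\le Y_M$.

The number $m$ of points $x_i\le2Y_M$ is at most $M/2$, and
$\prod_{i\le m}(2Y_M/x_i)\le F(-2Y_M)=2^{M/2}$. The numerators in (\ref{eq:ell}) lie
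between zero and one, while $x_k|F'(x_k)|=\prod_{i\ne k}|1-x_k/x_i|$. For $y\le Y_M$
and $x_k>2Y_M$, we therefore get
\begin{equation}
 |\ell_k(y)|\le\frac{w_k}\kappa\prod_{i\le m}\Bigl(\frac{x_k}{x_i}-1\Bigr)
 \le\frac{w_k}\kappa\Bigl(\frac{x_k}{2Y_M}\Bigr)^{m}2^{M/2}
 \le\frac{w_k}\kappa\Bigl(\frac{x_k}{Y_M}\Bigr)^{M/2}.
\end{equation}
Since $\sum_lw_l\le1$, the assumption of section~\ref{subsec:lagrange} is fulfilled and
\begin{equation}
 |\beta_M(k)|\le\frac1\kappa\Bigl(\frac{Y_M}{x_k}\Bigr)^{M/2},\qquad x_k>2Y_M .
 \label{eq:betagen}
\end{equation}

A nonzero term of (\ref{eq:eta}) has $M_0\le M\le L_k/2$ and $x_k>2Y_M$. In that case
$Y_M\le Y_{L_k/2}<x_k$, and the concavity of $\phi$ gives
\begin{equation}
 \frac{L_k}{2M}=\frac{\phi(2Y_{L_k/2})}{\phi(2Y_M)}\le\frac{Y_{L_k/2}}{Y_M}
 \le\frac{x_k}{Y_M}.
\end{equation}
Together with (\ref{eq:betagen}) and (\ref{eq:M0}), this leads to
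\begin{equation}
 |\eta_k(\omega)|\le\frac1\kappa\sum_{M\ge M_0}2^{1-M/2}<1 .
\end{equation}
By section~\ref{subsec:polygons}, we have obtained a discrete resolution of unity.

It remains to count its labels. If $L_k>M_0$, then
$L_k=4\phi(2Y_{L_k/2})\le4\phi(2x_k)$. At most $\phi(R^2)$ polygons lie in $|z|\le R$,
so that
\begin{equation}
 Z(R)\le1+2\,\phi(R^2)\max\{M_0,\,4\phi(2R^2)\}=o(R^2).
\end{equation}
This completes the proof of (C).

\subsection{Examples}

Carleman's condition $\sum_{n\ge1}\rho_n^{-1/(2n)}=\infty$ implies determinacy. It
holds for the conventional CS and for the maths-type CS of parameter smaller than
one~\cite{arik}. These states have no discrete resolution of unity, however densely
the labels are chosen.

In contrast, the product of the log-normal moments $q^{-n(n-1)/2}$, $0<q<1$, with the
moments of any probability measure on $(0,\infty)$ is indeterminate~\cite{bergduran}.
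The two-parameter CS~\cite{chakrabarti} with
\begin{equation}
 \rho_n=\prod_{j=1}^n\frac{q^{-j}-p^j}{q^{-1}-p}
 =q^{-n(n-1)/2}\,\frac{(pq;pq)_n}{(1-pq)^n},\qquad 0<p<q^{-1},
\end{equation}
are of this form, since the last factor is the maths-type moment sequence of parameter
$pq$. They include the physics-type CS for $p=q$. The states of Penson and
Solomon~\cite{penson}, where that factor is $n!$, are also of this form. All of them
therefore possess discrete resolutions of unity.

Finally, for $c>0$, $\rho_n=(n!)^c$ is a Stieltjes moment sequence that is
indeterminate exactly when $c>2$~\cite{berg}. This is then the precise range in which a
discrete resolution exists.

\section{Conclusion}
\label{sec:conclusion}

We have replaced the integral in the resolution of unity of the $q$-deformed CS
of~\cite{quesne} by an exact sum over the vertices of concentric polygons, with
explicit positive weights. The number of states in this sum has the smallest possible
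order of growth and is asymptotically within a factor of three of a lower bound valid
for every resolution of unity. We have not determined the optimal constant.

We have also shown that, for nonlinear CS, such a sum exists precisely when the radial
moment problem has more than one solution. The non-uniqueness of the weight, pointed
out as a possibility in~\cite{quesne}, is thus the property that allows the continuum
of states to be dispensed with.

\end{document}
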